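\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true}
\numberwithin{equation}{section}

\title[Failure of Steenbrink vanishing]{Failure of Steenbrink vanishing for strongly $F$-regular singularities in every positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Div}{div}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
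\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\keywords{Steenbrink vanishing; strongly $F$-regular singularities; differential forms; positive characteristic}
\subjclass[2020]{14F17, 14F10, 14B05, 13A35}

\begin{document}

\begin{abstract}
For every prime $p$ and every $d\geq 5$, we construct isolated hypersurface singularities of dimension $d$ in characteristic $p$ that are terminal and strongly $F$-regular, but violate Steenbrink vanishing. Hence no lower bound on $p$ in terms of the dimension restores the vanishing for klt, log canonical, or $F$-pure singularities, in contrast with the known results for surfaces and threefolds. The sheaf $R^jf_*\Omega^i_Y(\log E)(-E)$ can be non-zero in every bidegree with $i+j>d$, $i<d$, and $j<d-1$, except possibly $(d-1,d-2)$.
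\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about differential forms on singular complex varieties rests on vanishing theorems on a resolution. The basic one is due to Steenbrink.

\begin{thm}[{\cite[Theorem 2]{Ste85}}]\label{thm:Steenbrink}
Let $X$ be a complex variety of dimension $d$ with a single singular point, and let $f\colon Y\to X$ be a log resolution that is an isomorphism outside this point, with reduced exceptional divisor $E$. Then
\[
R^jf_*\Omega^i_Y(\log E)(-E)=0\qquad\text{for } i+j>d.
\]
\end{thm}

The case $i=d$ is Grauert--Riemenschneider vanishing. The case $j=d-1$ governs the extension of differential forms, and for log canonical (lc) singularities it holds without restriction on $i$ \cite[Theorem 14.1]{GKKP}.

In characteristic $p>0$, Theorem \ref{thm:Steenbrink} fails for cones over varieties that violate Kodaira vanishing. One therefore restricts to the singularities of the minimal model program, or to their Frobenius-theoretic counterparts, the strongly $F$-regular and $F$-pure singularities. In low dimension this works well. Kawakami proved the vanishing of \cite{GKKP} for $F$-pure surfaces, and for lc surfaces when $p>5$ \cite{Kaw24}. In dimension three, Steenbrink vanishing holds for strongly $F$-regular singularities and for $\Q$-factorial klt singularities when $p>41$ \cite{BKR25,Kaw25}, and for $\Q$-Gorenstein $F$-pure singularities when $p>5$ \cite{Kaw26a}.

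Pathologies do occur in higher dimension. There are terminal singularities that are not Cohen--Macaulay \cite{Tot19}, and for $d\geq 2p$ there are strongly $F$-regular $d$-folds on which the logarithmic extension theorem fails \cite[Theorem D]{Kaw26b}. In these examples, however, the dimension grows with $p$. This leads to the following question.

\begin{ques}\label{ques}
Given $d$, is there a number $p_0(d)$ such that Steenbrink vanishing holds for all $d$-dimensional lc singularities, or at least for all strongly $F$-regular ones, in characteristic $p>p_0(d)$?
\end{ques}

Our main theorem answers Question \ref{ques} negatively for all $d\geq5$, and does so in almost every bidegree.

\begin{theo}\label{Introthm:main}
Let $k$ be an algebraically closed field of any characteristic $p>0$. Let $d\geq 5$, and let $i,j$ be integers such that
\[
i+j>d,\qquad i\leq d-1,\qquad j\leq d-2,\qquad (i,j)\neq(d-1,d-2).
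\]
Then there exists a hypersurface $X\subset\A^{d+1}_k$, singular only at the origin, with the following properties.
\begin{enumerate}
\item[\textup{(1)}] $X$ is strongly $F$-regular and terminal.
\item[\textup{(2)}] $X$ has a log resolution $f\colon Y\to X$ that is an isomorphism outside the origin, with reduced exceptional divisor $E$, such that
\[
R^jf_*\Omega^i_Y(\log E)(-E)\neq0.
\]
\end{enumerate}
\end{theo}

For $d=5$, the bidegrees in question are $(3,3)$ and $(4,2)$, and $X$ has an equation of the form
\[
xy=\det\begin{pmatrix}z_1&z_2&z_3\\ z_1^p&z_2^p&z_3^p\\ z_1^{p^2}&z_2^{p^2}&z_3^{p^2}\end{pmatrix}^{e}+h(z_1,z_2,z_3)+w^M,
\]
where $h$ is a general form of degree $M$.

\begin{rem}\,
\begin{enumerate}
\item The sheaves in Theorem \ref{thm:Steenbrink} are trivially zero for $i>d$ or $j\geq d$. So only three cases of Steenbrink vanishing can survive for strongly $F$-regular singularities in large characteristic: the Grauert--Riemenschneider case $i=d$, the case $j=d-1$ studied in \cite{GKKP,Kaw24}, and the single bidegree $(d-1,d-2)$. We do not decide these three cases. They exhaust the range $i+j>d$ exactly when $d\leq4$.
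\item The singularities in Theorem \ref{Introthm:main} are double points, and they lift to the ring of Witt vectors. Thus, bounding the multiplicity or the embedding dimension, or assuming liftability of $X$, does not help.
\item The non-vanishing persists on every log resolution dominating $Y$ (Remark \ref{rem:higher models}).
\end{enumerate}
\end{rem}

Theorem \ref{Introthm:main} is a combination of two results. The first moves cohomology from a hypersurface, however bad its singularity, to a strongly $F$-regular one. It applies to polynomials with an \textit{admissible resolution}, which is an embedded resolution by smooth blow-ups satisfying a numerical condition (Definition \ref{def:admissible}).

\begin{theo}\label{Introthm:suspension}
Let $D=\{g=0\}\subset\A^{n+1}_k$, $n\geq2$, be singular exactly at the origin. Suppose that $g$ has an admissible resolution, and let $D'\to D$ be the induced log resolution, with reduced exceptional divisor $G$. Then
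\[
X\coloneqq\{xy=g\}\subset\A^{n+3}_k
\]
is an isolated, strongly $F$-regular, terminal singularity, and it has a log resolution $Y\to X$ admitting injections
\[
H^j(D',\Omega^i_{D'}(\log G)(-G))\hookrightarrow H^{j+1}(Y,\Omega^{i+1}_Y(\log E)(-E))
\]
for all $i\geq0$ and $j\geq1$.
\end{theo}

The second says that for isolated hypersurface singularities, Steenbrink vanishing fails wherever it possibly can. Recall that the case $(i,j)=(n,n-1)$ holds for every $n$-dimensional variety \cite[Proposition 3.1]{BKR25}.

\begin{theo}\label{Introthm:hypersurfaces}
Let $k$ be an algebraically closed field of characteristic $p>0$. Let $n\geq3$, and let $i,j$ be integers such that $i+j>n$, $i\leq n$, $j\leq n-1$, and $(i,j)\neq(n,n-1)$. Then there exists a hypersurface $D=\{g=0\}\subset\A^{n+1}_k$, singular exactly at the origin, such that $g$ has an admissible resolution with
\[
H^j(D',\Omega^i_{D'}(\log G)(-G))\neq0.
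\]
\end{theo}

The shift by $(1,1)$ in Theorem \ref{Introthm:suspension} is the one suggested by the Thom--Sebastiani theorem and by Kn\"orrer periodicity \cite{Kno87}. To obtain it, we resolve $X$ equivariantly for the action of $\Gm$ with weights $1$ and $-1$ on $x$ and $y$. We then compute the part of weight zero by an argument modeled on Teleman's quantization theorem \cite{Tel00}.

For Theorem \ref{Introthm:hypersurfaces}, we start from the arrangement of all $\F_p$-rational hyperplanes. In the plane, this is a well-known source of counterexamples \cite{Lan16,CT18}. The recent preprint \cite{Lip26} combines the planar arrangement with powers of the maximal ideal to disprove Lipman's vanishing conjecture on $\A^4$. That result is close to the case $i=n=3$ of Theorem \ref{Introthm:hypersurfaces}.

We write down explicit forms that vanish to unusually high order along the arrangement, and use them to produce non-zero local cohomology classes of degree one and two. The remaining degrees are reached by adding a Fermat polynomial. This step uses the inductive structure of Shioda--Katsura \cite{SK79} and the action of a correspondence in the spirit of \cite{CR11}.

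\section{Preliminaries}

\subsection{Notation and terminology}
We fix an algebraically closed field $k$ of characteristic $p>0$.
\begin{enumerate}
\item Varieties are integral, separated, and of finite type over $k$. We write $F$ for the absolute Frobenius morphism.
\item If $E$ is a reduced simple normal crossing (snc) divisor on a smooth variety $Y$ of dimension $d$, we put
\[
\Omega^i_{Y,E}\coloneqq\Omega^i_Y(\log E)(-E)\cong\mathcal{H}om(\Omega^{d-i}_Y(\log E),\omega_Y).
\]
\item A smooth subvariety $Z\subset Y$ \textit{has snc with} $E$ if, locally, $Z$ and the components of $E$ are defined by subsets of one system of coordinates.
\item Let $X$ be a variety with a single singular point $o$. A \textit{log resolution} of $X$ is a projective birational morphism $f\colon Y\to X$ from a smooth variety that is an isomorphism over $X\setminus\{o\}$ and for which $E\coloneqq f^{-1}(o)_{\mathrm{red}}$ is an snc divisor.
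\end{enumerate}

\subsection{Strongly \texorpdfstring{$F$}{F}-regular singularities}
An $F$-finite domain $R$ is \textit{strongly $F$-regular} if for every $0\neq c\in R$ the map $R\to F^e_*R$, $1\mapsto F^e_*c$, splits for some $e>0$.

\begin{lem}\label{lem:F-regular}
Let $D=\{g=0\}\subset\A^{n+1}$ be singular exactly at the origin. Then $X=\{xy=g\}$ is singular exactly at the origin and is strongly $F$-regular.
\end{lem}
\begin{proof}
The first assertion follows from the Jacobian criterion. Let $z$ be a coordinate of $\A^{n+1}$ and $\m$ the ideal of the origin of $\A^{n+3}$. Since $X$ is smooth where $z\neq0$, Glassbrenner's criterion \cite{Gla96} shows that $X$ is strongly $F$-regular provided that $z(xy-g)^{p-1}\notin\m^{[p]}$. This holds because the monomial $z(xy)^{p-1}$ occurs with coefficient one.
\end{proof}

\subsection{Duality}\label{subsec:duality}
Let $X$ be a normal affine variety of dimension $d\geq2$ with a single singular point, $f\colon Y\to X$ a log resolution, and $0<j<d$. By formal duality, the cup product and the trace give a perfect pairing
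\begin{equation}\label{eq:duality}
H^j(Y,\Omega^i_{Y,E})\times H^{d-j}_E(Y,\Omega^{d-i}_Y(\log E))\to H^d_E(Y,\omega_Y)\to k
\end{equation}
of finite-dimensional vector spaces, which is invariant under automorphisms. Since $H^{d-1}(Y,\omega_Y)=0$ by \cite[Proposition 3.1]{BKR25}, we have in particular
\begin{equation}\label{eq:H1}
H^1_E(Y,\sO_Y)=0.
\end{equation}

\section{From hypersurfaces to strongly \texorpdfstring{$F$}{F}-regular singularities}

\subsection{Admissible resolutions}

\begin{defn}\label{def:admissible}
Let $D=\{g=0\}\subset A\coloneqq\A^{n+1}$, $n\geq2$, be singular exactly at the origin. Consider a sequence
\[
\pi\colon A_N\to\cdots\to A_1\to A_0=A,
\]
and for $l\geq1$ let $G_l\subset A_l$ be the reduced preimage of the origin. We call $\pi$ an \textit{admissible resolution} of $g$ if the following hold.
\begin{enumerate}
\item The map $A_{l+1}\to A_l$ is the blow-up along a smooth closed subvariety $Z_l$. Here $Z_0$ is the origin, and for $l\geq1$ the center $Z_l$ is contained in $G_l$ and has snc with $G_l$.
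\item The divisor $D'+G_N$ is snc, where $D'$ is the proper transform of $D$.
\item We have $\pi^*D\geq2K_{A_N/A}$.
\end{enumerate}
Then $D'\to D$ is a log resolution with reduced exceptional divisor $G\coloneqq G_N|_{D'}$.
\end{defn}

\begin{lem}\label{lem:blow-up}
Let $B$ be a reduced snc divisor on a smooth variety $V$. Let $\varphi\colon V'\to V$ be the blow-up along a smooth subvariety $Z$ having snc with $B$, with exceptional divisor $\Theta$, and put $B'\coloneqq(\varphi^*B+\Theta)_{\mathrm{red}}$. Then $R^j\varphi_*\Omega^i_{V',B'}=0$ for $j>0$. If $Z\subset B$, then $\varphi_*\Omega^i_{V',B'}=\Omega^i_{V,B}$.

In particular, $H^j(A_N,\Omega^i_{A_N,G_N})=0$ for $j>0$ and every sequence satisfying Definition \ref{def:admissible} \textup{(1)}.
\end{lem}
\begin{proof}
We work locally on $V$. Write $Z=\{z_1=\dots=z_c=0\}$, and let $\{z_\nu=0\}$, $\nu\in I$, be the components of $B$ containing $Z$. Then $\Omega^1_{V'}(\log B')$ is the direct sum of the line bundles $\sO(\Theta)\,dz_\nu$ for $\nu\in\{1,\dots,c\}\setminus I$ and of the trivial line bundles generated by the other members of the standard basis of $\Omega^1_V(\log B)$. Moreover, $B'=\varphi^*B-(|I|-1)\Theta$.

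Thus the standard basis of $\Omega^i_{V,B}$ decomposes $\Omega^i_{V',B'}$ into line bundles $\sO(\lambda\Theta)$ with $|I|-1\leq\lambda\leq c-1$. These have no higher direct images, and their direct image is $\sO_V$ if $\lambda\geq0$. The last assertion follows from the Leray spectral sequence.
\end{proof}

\begin{rem}\label{rem:higher models}
In the setting of Subsection \ref{subsec:duality}, let $Y'\to X$ be a log resolution that dominates $Y$. Both sheaves in \eqref{eq:duality} pull back to $Y'$, compatibly with the pairing. Hence $H^j(Y,\Omega^i_{Y,E})\to H^j(Y',\Omega^i_{Y',E'})$ is injective. If principalization of ideals by smooth blow-ups holds in characteristic $p$, then this and Lemma \ref{lem:blow-up} show that the dimension of $H^j(Y,\Omega^i_{Y,E})$ is the same for all log resolutions. We do not use this last statement.
\end{rem}

\subsection{A log resolution of \texorpdfstring{$xy=g$}{xy=g}}\label{subsec:resolution of X}
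In the rest of this section, we fix an admissible resolution of $g$. Let $\Theta_{l+1}\subset A_{l+1}$ be the preimage of $Z_l$. We define divisors $L_l$ and $\Gamma_l$ on $A_l$ by
\[
L_0\coloneqq0,\qquad L_{l+1}\coloneqq L_l|_{A_{l+1}}+\Theta_{l+1},\qquad\Gamma_l\coloneqq D|_{A_l}-2L_l,
\]
where the restrictions denote pullbacks. Centers of codimension one may be discarded from the given sequence, and then $L_N\leq K_{A_N/A}$. By Definition \ref{def:admissible} (3), the divisor $\Gamma_N$ is effective, and so is its pushforward $\Gamma_l$ for each $l$. In other words,
\begin{equation}\label{eq:order two}
\operatorname{mult}_{Z_l}\Gamma_l\geq2\qquad\text{for all } l<N.
\end{equation}

We now prolong the sequence, keeping \eqref{eq:order two} and Definition \ref{def:admissible} (1) and (2), until $\Gamma_N$ is smooth. First, as long as $\Gamma_N$ has a component with coefficient at least two, we take this component as the next center. The blow-up is then the identity, and the coefficient drops by two. Once $\Gamma_N$ is reduced, we blow up, one at a time, the connected components of the intersections of $D'$ with the other components of $\Gamma_N$. Finally, we do the same with the intersections of two exceptional components of $\Gamma_N$. The new divisors have coefficient zero, so the process ends. It does not change the pair $(D',G)$. From now on, $\Gamma_N$ is the disjoint union of $D'$ and some components of $G_N$.

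Let $X=\{xy=g\}$. If $\lambda$ is a local equation of $L_l$, we put $x_l\coloneqq x/\lambda$, $y_l\coloneqq y/\lambda$, and $g_l\coloneqq g/\lambda^2$. The hypersurfaces $\{x_ly_l=g_l\}$ glue to a variety $X_l^\circ$ with a flat affine morphism
\[
q_l\colon X^\circ_l\to A_l,
\]
and $X_0^\circ=X$. We regard $Z_l$ as a subvariety of $X_l^\circ$ by setting $x_l=y_l=0$.

Let us describe the blow-up of $X_l^\circ$ along $Z_l$. Choose local coordinates $z_1,\dots,z_c$, $t_1,\dots,t_{n+1-c}$ on $A_l$ adapted to $G_l$ such that $Z_l=\{z_1=\dots=z_c=0\}$. The charts on which some $z_\nu$ generates the ideal of the center glue to $X^\circ_{l+1}$. On the chart where $x_l$ generates it, put $z'_\nu\coloneqq z_\nu/x_l$. By \eqref{eq:order two}, we have
\[
y_l/x_l=g_l/x_l^2\in(z'_1,\dots,z'_c)^2.
\]
Hence this chart, which we call the \textit{$x$-chart}, is the spectrum of $\sO_{A_l}[x_l,z'_1,\dots,z'_c]$. It is smooth, with coordinates $x_l,z'_\nu,t_\mu$. The same applies to the $y$-chart. Therefore the complement of $X^\circ_{l+1}$ in the blow-up is the disjoint union of two closed subsets: the locus $\Sigma_l^+\coloneqq\{z'_1=\dots=z'_c=0\}$ in the $x$-chart, and its counterpart $\Sigma_l^-$ in the $y$-chart.

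Now put $X_0\coloneqq X$, and inductively let $X_{l+1}\supset X^\circ_{l+1}$ be the blow-up of $X_l$ along $Z_l\subset X_l^\circ$. Note that $Z_l$ is proper, hence closed in $X_l$. We set $Y\coloneqq X_N$, and denote by $E$ the reduced preimage of the origin under $f\colon Y\to X$. The later centers avoid $\Sigma_l^\pm$, so $Y\to X_{l+1}$ is an isomorphism near $\Sigma_l^\pm$. If $Y_l\subset Y$ is the preimage of $X_l^\circ$, we obtain open subsets
\begin{equation}\label{eq:filtration}
Y=Y_0\supset Y_1\supset\dots\supset Y_N=X_N^\circ,\qquad Y_l\setminus Y_{l+1}=\Sigma_l^+\sqcup\Sigma_l^-.
\end{equation}

\begin{prop}\label{prop:resolution of X}
The morphism $f\colon Y\to X$ is a log resolution, and $X$ is terminal.
\end{prop}
\begin{proof}
By construction, $f$ is projective and is an isomorphism outside the origin. For $l\geq1$, the functions $x$ and $y$ vanish on $q_l^{-1}(G_l)$, so this set is the preimage of the origin in $X_l^\circ$.

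Locally on $A_N$, the function $g_N$ is either a unit or one of a system of coordinates adapted to $D'+G_N$. Thus $X_N^\circ$ is smooth, and $E|_{X_N^\circ}=q_N^*G_N$ is snc. Near $\Sigma_l^+$, the variety $Y$ is smooth and $E$ is given by
\begin{equation}\label{eq:E}
x_l\prod_{\nu\in I}z'_\nu\prod_{\mu\in J}t_\mu=0,
\end{equation}
where $\prod_Iz_\nu\prod_Jt_\mu$ is an equation of $G_l$ (with $I=J=\emptyset$ for $l=0$). The branches in \eqref{eq:E} have distinct images in $X_l$, so they belong to distinct components of $E$. The case of $\Sigma_l^-$ is symmetric. Thus $f$ is a log resolution.

If $\eta$ is a local generator of $\omega_{A_l}$, then $\frac{dx}{x}\wedge\eta$ generates $\omega_{X_l^\circ}$. Hence
\[
K_{X_l^\circ/X}=q_l^*K_{A_l/A}\geq q_l^*G_l\qquad\text{for } l\geq1.
\]
Every component of $E$ appears as a divisor on some $X_l^\circ$ with $l\geq1$. Indeed, a component that misses $X_N^\circ$ equals some $\Sigma_l^\pm$, and $Y_l\to X_l^\circ$ is an isomorphism at the generic point of $\Sigma_l^\pm$. Therefore $K_{Y/X}\geq E$, and $X$ is terminal.
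\end{proof}

\subsection{The part of weight zero}
Let $\Gm$ act on $X$ over $A$ so that $x$ has weight $1$ and $y$ has weight $-1$. The above construction is equivariant. A subscript $0$ on a cohomology group or a direct image denotes its part of weight zero.

\begin{lem}\label{lem:quantization}
The restriction map
\[
H^j(Y,\Omega^i_{Y,E})_0\to H^j(X_N^\circ,\Omega^i_{Y,E})_0
\]
is an isomorphism for all $i$ and $j$.
\end{lem}
\begin{proof}
By \eqref{eq:filtration}, it suffices to show that $H^*_{\Sigma_l^\pm}(Y_l,\Omega^i_{Y,E})_0=0$. By symmetry, we only treat $\Sigma_l^+$. By excision and the Leray spectral sequence over $A_l$, we may compute on the $x$-chart over a small affine open subset $\operatorname{Spec}R\subset A_l$.

The ring of this chart is $R'=R[x_l,z'_1,\dots,z'_c]$, where $R$, $x_l$, and $z'_\nu$ have weights $0$, $1$, and $-1$. Its only non-zero local cohomology module along $\Sigma_l^+$ is $H^c_{(z')}(R')$. This module is generated over $R[x_l]$ by the classes $1/(z_1'^{\,a_1}\cdots z_c'^{\,a_c})$ with all $a_\nu\geq1$, so its weights are at least $c$.

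On the other hand, the forms $dx_l/x_l$, $dz'_\nu/z'_\nu$, $dt_\mu$, and $dt_\mu/t_\mu$ have weight zero, and $dz'_\nu$ has weight $-1$. By \eqref{eq:E}, the sheaf $\Omega^i_{Y,E}$ has a basis of eigenvectors whose weights are at least
\[
(1-|I|)-(c-|I|)=1-c.
\]
Hence all weights of its local cohomology are positive.
\end{proof}

\begin{lem}\label{lem:weight zero}
Let $\mathcal{K}^i$ be the kernel of the surjection $\Omega^i_{A_N,G_N}\to\Omega^i_{D',G}$. Then
\[
\bigl((q_N)_*\Omega^{i+1}_{Y,E}|_{X_N^\circ}\bigr)_0=\Omega^{i+1}_{A_N,G_N}\oplus\Bigl(\frac{dx}{x}\wedge\mathcal{K}^i\Bigr).
\]
\end{lem}
\begin{proof}
A rational $(i+1)$-form of weight zero can be written uniquely as
\[
\xi=\xi_1+\frac{dx}{x}\wedge\xi_2,
\]
where $\xi_1$ and $\xi_2$ are rational forms on $A_N$. Over $A_N\setminus D'$, we have $E=q_N^*G_N$ and
\[
\Omega^1_Y(\log E)=q_N^*\Omega^1_{A_N}(\log G_N)\oplus\sO_Y\frac{dx}{x},
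\]
because $dx/x-dx_N/x_N\in\Omega^1_{A_N}(\log G_N)$. So the lemma holds there.

Since $q_N$ is flat and $\Omega^{i+1}_{Y,E}$ is locally free, it remains to determine when $\xi$ is regular along the two prime divisors $\{y=0\}$ and $\{x=0\}$ over the generic point of $D'$. Near the generic point of the first, $X_N^\circ$ is $A_N\times\Gm$ with coordinate $x$, and the condition is that $\xi_1$ and $\xi_2$ are regular along $D'$. Near the generic point of the second, it is $A_N\times\Gm$ with coordinate $y$, and
\[
\xi=\xi_1+\frac{dg}{g}\wedge\xi_2-\frac{dy}{y}\wedge\xi_2.
\]
The additional condition is that $\frac{dg}{g}\wedge\xi_2$ is regular, which means that the pullback of $\xi_2$ to $D'$ is zero.
\end{proof}

\subsection{Proof of Theorem \ref{Introthm:suspension}}

\begin{proof}[Proof of Theorem \ref{Introthm:suspension}]
By Lemma \ref{lem:F-regular} and Proposition \ref{prop:resolution of X}, it only remains to construct the injections. Let $j\geq1$. We have $H^j(A_N,\Omega^i_{A_N,G_N})=0$ by Lemma \ref{lem:blow-up}, so the connecting map
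\[
H^j(D',\Omega^i_{D',G})\to H^{j+1}(A_N,\mathcal{K}^i)
\]
is injective. Since $q_N$ is affine, Lemmas \ref{lem:quantization} and \ref{lem:weight zero} show that the target is a direct summand of $H^{j+1}(Y,\Omega^{i+1}_{Y,E})$.
\end{proof}

\section{Hypersurfaces violating Steenbrink vanishing}

Throughout this section, we fix an integer $m\geq3$ and a pair $(a,b)$ such that
\begin{equation}\label{eq:ab}
\text{either}\quad b=1\ \text{and}\ 1\leq a\leq m-2,\qquad\text{or}\quad(a,b)=(0,2).
\end{equation}
For $l\geq0$, we write $[l]\coloneqq(p^l-1)/(p-1)$.

\subsection{Forms vanishing along the rational hyperplanes}
Let
\[
P\coloneqq\det\bigl(z_\nu^{p^\mu}\bigr)_{1\leq\nu\leq m,\ 0\leq\mu\leq m-1}
\]
be the Moore determinant. Up to a constant, it is the product of equations of the $[m]$ linear hyperplanes of $\A^m$ defined over $\F_p$. A \textit{flat} is a proper linear subspace $\Lambda\subset\A^m$ defined over $\F_p$. The multiplicity of $P$ along $\Lambda$ is $[\codim\Lambda]$.

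Let $W\to\A^m$ be obtained by blowing up the proper transforms of all flats, in order of increasing dimension. By \cite{DP95}, each center is smooth and has snc with the exceptional divisor created before it. Moreover, the reduced preimage of $\{P=0\}$ is an snc divisor $T=\sum_\Lambda T_\Lambda$, and a collection of the $T_\Lambda$ has a common point exactly when the flats form a chain. We have
\[
\Div_W(P)=\sum_\Lambda[\codim\Lambda]\,T_\Lambda,
\]
and $T_0$ is the preimage of the origin. We give both $z_\nu$ and $dz_\nu$ weight one.

\begin{lem}\label{lem:forms}
There exist positive integers $o_1,\dots,o_m$ and a non-zero polynomial form $\eta$ on $\A^m$, homogeneous of weight $o_m$, with the following properties.
\begin{enumerate}
\item[\textup{(1)}] If $b=1$, then $\eta$ is an $a$-form. If $b=2$, then $\eta$ is the differential of a rational function, and $o_m=p^{m-1}$.
\item[\textup{(2)}] As a section of $\Omega^\bullet_W(\log T)$, the form $\eta$ vanishes to order at least $o_{\codim\Lambda}$ along $T_\Lambda$, and to order exactly $o_m$ along $T_0$.
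\item[\textup{(3)}] We have $1=o_1/[1]>o_2/[2]>\dots>o_m/[m]$.
\end{enumerate}
\end{lem}
\begin{proof}
For $1\leq c\leq m-2$, let $\omega_c$ be the $c$-form obtained by contracting $dz_1\wedge\dots\wedge dz_m$ with the vector fields $\sum_\nu z_\nu^{p^\mu}\partial/\partial z_\nu$ for $0\leq\mu<m-c$. It is non-zero because $P\neq0$, and it is invariant under $\mathrm{GL}_m(\F_p)$ up to a constant. In each of its terms, the weights in the individual variables form a permutation of the non-decreasing sequence
\[
(\lambda_1,\dots,\lambda_m)=(\underbrace{1,\dots,1}_{c+1},p,p^2,\dots,p^{m-c-1}).
\]
Given a flat $\Lambda$ of codimension $l$, we may assume that $\Lambda=\{z_1=\dots=z_l=0\}$. For $\nu\leq l$, both $z_\nu$ and $dz_\nu$ vanish along $T_\Lambda$ as logarithmic forms. Hence $\omega_c$ vanishes there to order at least $\lambda_1+\dots+\lambda_l$. Along $T_0$, the order of any non-zero homogeneous form equals its weight.

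If $b=1$, we take $\eta\coloneqq\omega_a$ and $o_l\coloneqq\lambda_1+\dots+\lambda_l$. Then $o_l/[l]$ is a weighted average of the first $l$ terms of the sequence $\lambda_\nu/p^{\nu-1}=p^{-\min\{\nu-1,a\}}$. This sequence is non-increasing and its first term is larger than the others, so (3) holds.

If $b=2$, let $P_1$ be the Moore determinant of $z_2,\dots,z_m$, and take $\eta\coloneqq P_1^{p-2}\omega_1$. The polynomial $P_1$ has degree $[m-1]$, and it has multiplicity at least $[l-1]$ along a flat of codimension $l$. Thus (2) holds with
\[
o_l\coloneqq(p-2)[l-1]+(1+[l-1])=p^{l-1},
\]
and (3) is clear.

It remains to see that this $\eta$ is exact. Put $K\coloneqq k(z_1,\dots,z_m)$. The alternating form $\det(-,-,z^p,\dots,z^{p^{m-2}})$ on $K^m$ has rank two and coefficients in $K^p$. We can therefore write it as $\phi_1\wedge\phi_2$, where $\phi_1,\phi_2$ are linear forms over $K^p$ and $\phi_1$ is, up to sign, its contraction with the first basis vector. We choose the sign so that $\phi_1(z)=P_1$, and put $P_2\coloneqq\phi_2(z)$. Since $d$ is $K^p$-linear, we get $\omega_1=\pm(P_1dP_2-P_2dP_1)$, and thus $\eta=\pm d(P_1^{p-1}P_2)$.
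\end{proof}

\subsection{The hypersurfaces and their resolutions}

\begin{conv}\label{conv}
Fix an integer $\rho\geq0$ and put $n\coloneqq m+\rho$. Let $\epsilon\coloneqq1$ if $b=1$, and $\epsilon\coloneqq p$ if $b=2$. Choose positive integers $\kappa$ and $r$ with $p\nmid r$ such that
\begin{equation}\label{eq:gamma}
\frac{o_m}{[m]}<\gamma\coloneqq\frac{\epsilon\kappa}{r}<\frac{o_{m-1}}{[m-1]}.
\end{equation}
In particular, $\kappa<r$. For a positive integer $e$ with $e\equiv0\pmod p$ and $e\equiv1\pmod r$, we define integers
\[
M\coloneqq e[m]+r,\qquad t\coloneqq\frac{\kappa(e-1)}{r},\qquad\chi\coloneqq\kappa+t[m]+\frac{o_m}{\epsilon}.
\]
Then $p\nmid M$. Since $\chi/M\to\kappa/r$ as $e\to\infty$, we can fix $e$ such that
\begin{equation}\label{eq:e}
e>r,\qquad e\geq4n+2,\qquad\rho+1\leq\chi\leq M-1.
\end{equation}
Let $h\in k[z_1,\dots,z_m]$ be a general form of degree $M$, and put
\[
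H_\rho\coloneqq h(z)+w_0^M+\dots+w_\rho^M,\qquad g_\rho\coloneqq P^e+H_\rho,\qquad D_\rho\coloneqq\{g_\rho=0\}\subset\A^{n+1}.
\]
We define $H_0$, $g_0$, and $D_0\subset\A^{m+1}$ by the same formulas, with the same $e$, $M$, and $h$.
\end{conv}

By Bertini's theorem and Euler's formula, if $\Lambda$ is a flat or $\Lambda=\A^m$, then the restriction of $H_\rho$ to $\Lambda\times\A^{\rho+1}$ has no critical point other than the origin. Since $p$ divides $e$, we have
\begin{equation}\label{eq:dg}
dg_\rho=dH_\rho.
\end{equation}
In particular, $D_\rho$ is singular exactly at the origin.

\begin{prop}\label{prop:admissible}
The polynomials $g_\rho$ and $g_0$ have admissible resolutions.
\end{prop}
\begin{proof}
We treat $g=g_\rho$ and write $H=H_\rho$; the argument for $g_0$ is the same. Let $\m$ be the ideal of the origin of $A=\A^{n+1}$, and put $\fa\coloneqq(P^e)+\m^M$.

We first blow up the origin. The result is a line bundle over $\PP^n$, whose zero section $S$ is the exceptional divisor. All later models map to $\PP^n$. Locally on $\PP^n$, we choose a non-vanishing linear form $s$, and put
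\[
\theta\coloneqq P^e/s^M,\qquad\overline H\coloneqq H/s^M.
\]
Then $s$ generates the pullback of $\m$, and $\overline H$ is a function on $\PP^n$. We have $g=s^M(\theta+\overline H)$, and $\fa$ pulls back to $s^M(\theta,1)$. The function $\theta$ has a pole of order $r$ along $S$.

\smallskip
\noindent\textbf{Step 1: Blowing up the flats.}
For a flat $\Lambda$, put $\overline\Lambda\coloneqq\PP(\Lambda\times\A^{\rho+1})\subset\PP^n=S$. We blow up the ambient space along the proper transforms of the $\overline\Lambda\subset S$ with $\codim\Lambda\geq2$, in order of increasing dimension. We keep writing $S$ for the proper transform of $S$. We claim that at each stage there is an open subset $A^\circ$ of the ambient space such that:
\begin{itemize}
\item $A^\circ$ is a line bundle over $S$, with zero section $S=\{\sigma=0\}$;
\item locally on $A^\circ$, we have $\theta=Q/\sigma^r$ for a regular function $Q$ on $S$;
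\item at every point outside $A^\circ$, the function $\theta$ is regular and vanishes.
\end{itemize}
Indeed, let the next center be $\{\sigma=u_1=\dots=u_c=0\}$, where the $u_\nu$ are coordinates on $S$. It lies in the proper transform of a rational hyperplane, so $Q\in(u_1,\dots,u_c)^e$. The $u_\nu$-charts form the new $A^\circ$, with $\sigma/u_\nu$ and $Q/u_\nu^r$ in place of $\sigma$ and $Q$. The remaining points lie in the $\sigma$-chart and satisfy $u_\nu/\sigma=0$ for all $\nu$. There $\theta\in\sigma^{e-r}(u_1/\sigma,\dots,u_c/\sigma)^e$, which proves the claim.

At the end of this step, $S\to\PP^n$ is the successive blow-up of all the $\overline\Lambda$. The support of $\Div(\theta)$ on $A^\circ$ is an snc divisor. It consists of $S$ and of one divisor for each flat, pulled back from $S$. Its non-exceptional components correspond to hyperplanes and have coefficient $e$.

\smallskip
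\noindent\textbf{Step 2: Separating zeros and poles.}
As long as the zero divisor and the polar divisor of $\theta$ meet, we blow up the intersection of a component of the former with a component of the latter. In a suitable order, this process terminates \cite{Gow05}. The order can be chosen using only the coefficients of $\Div(\theta)$ and the information of which sets of components meet. These data do not depend on $\rho$, and we use the same order for $g_\rho$ and $g_0$, in both steps.

Let $\pi\colon A_N\to A$ be the resulting sequence. It satisfies Definition \ref{def:admissible} (1), and $\fa\sO_{A_N}$ is locally generated by $P^e$ or by $s^M$.

\smallskip
\noindent\textbf{Step 3: Normal crossings.}
We first show that $dH/s^M$ is a nowhere vanishing section of $\Omega^1_{A_N}(\log G_N)$. We have
\[
dH/s^M=M\overline H\,ds/s+d\overline H.
\]
All centers are stable under scaling, so the Euler vector field is a logarithmic vector field on $(A_N,G_N)$. Its contraction with $dH/s^M$ is $M\overline H$, which settles the points where $\overline H\neq0$.

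Next, consider a point of $\PP^n$ where $\overline H=0$. The hypersurface $\{\overline H=0\}$ is smooth and transversal to all the $\overline\Lambda$. Hence $\overline H$ is one of a system of local coordinates such that all the $\overline\Lambda$ through the point are defined by equations in the other coordinates. \'Etale locally, our blow-ups are thus products with the $\overline H$-line. It follows that $d\overline H$ does not vanish in $\Omega^1_{A_N}(\log G_N)$ over this point.

Now let $\phi$ be a local generator of $\fa\sO_{A_N}$, and consider a point of $G_N$ at which $g/\phi$ vanishes. If $s^M$ did not generate $\fa\sO_{A_N}$ there, then $1/\theta$ would vanish and $g/P^e=1+\overline H/\theta$ would be a unit. So we may take $\phi=s^M$. By \eqref{eq:dg},
\[
d(g/s^M)=dH/s^M-M(g/s^M)\,ds/s,
\]
which is non-zero in the fiber of $\Omega^1_{A_N}(\log G_N)$ at our point. Therefore $\{g/\phi=0\}$ is smooth and transversal to all strata of $G_N$. It is thus the proper transform of $D_\rho$, and Definition \ref{def:admissible} (2) holds. We also see that $\ord_\Theta g=\ord_\Theta\fa$ for every component $\Theta$ of $G_N$.

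\smallskip
\noindent\textbf{Step 4: The numerical condition.}
For a prime divisor $\Theta\subset A_N$, put
\[
\delta(\Theta)\coloneqq\ord_\Theta\fa-2\ord_\Theta K_{A_N/A}.
\]
This is zero if $\Theta$ is not exceptional, and we have to show that it is never negative.

The discrepancy of $S$ is $n$. A center in Step 1 has codimension $\codim\Lambda+1$ and lies in no exceptional divisor other than $S$, so it yields a divisor of discrepancy $n+\codim\Lambda\leq2n$. Since $\fa\subset\m^e$, the inequalities \eqref{eq:e} give $\delta\geq2$ for all exceptional divisors present at the end of Step 1.

We claim that throughout Step 2, every exceptional divisor has $\delta\geq1$, and every polar component of $\theta$ has $\delta\geq2$ and pole order at most $r$. Suppose that $\Theta$ is obtained by blowing up $\Theta_1\cap\Theta_2$, where $\theta$ has a pole of order $d_1$ along $\Theta_1$ and a zero of order $d_2$ along $\Theta_2$. Then $\ord_\Theta\theta=d_2-d_1$, and
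\[
\delta(\Theta)=\delta(\Theta_1)+\delta(\Theta_2)+\min\{d_1,d_2\}-2\geq\delta(\Theta_2)+1\geq1.
\]
If $\Theta$ is polar, then $d_2<d_1\leq r<e$. Hence $\Theta_2$ is exceptional and $\delta(\Theta)\geq2$. This proves the claim, and with it Definition \ref{def:admissible} (3).
\end{proof}

We denote by $D'_\rho\to D_\rho$ and $D'_0\to D_0$ the log resolutions just constructed. In the rest of the paper, their reduced exceptional divisors are called $G$ and $G^{0}$, respectively.

\subsection{The case \texorpdfstring{$\rho=0$}{rho=0}}
The group $\mu_M$ acts on $D_0$ by $w_0\mapsto\zeta w_0$. It preserves all centers, so the action lifts to $D'_0$. Let $U_0\subset D'_0$ be the preimage of $\{w_0\neq0\}\subset\PP^m$.

\begin{prop}\label{prop:base case}
There exists a class $\alpha_0\in H^{m-b}(D'_0,\Omega^{m-a}_{D'_0,G^0})$ such that $\alpha_0|_{U_0}\neq0$ and $\zeta^*\alpha_0=\zeta^\chi\alpha_0$ for all $\zeta\in\mu_M$.
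\end{prop}
\begin{proof}
We identify $\{w_0\neq0\}\subset\PP^m$ with $\A^m$ by the coordinates $u_\nu\coloneqq z_\nu/w_0$. Put $V\coloneqq\{1+h(u)\neq0\}\subset\A^m$. Let $U\subset D'_0$ be the preimage of $V$, and let $Z\subset U$ be the fiber over $u=0$. On $U$, we have
\begin{equation}\label{eq:cover}
w_0^r=-\frac{P(u)^e}{1+h(u)}.
\end{equation}
Thus $U\to V$ is proper and surjective, and $Z$ is a closed subset of $G^0$.

The function $\theta=-\overline H$ does not vanish on $U$, so $U$ lies over the open subset $A^\circ$ at the end of Step 1 of the proof of Proposition \ref{prop:admissible}. Projecting to the zero section, we get a morphism $\psi\colon U\to W$. By \eqref{eq:cover}, we have $\psi^{-1}(T)=G^0\cap U$ as sets. Also, $\psi^{-1}(T_0)=Z$.

Consider the rational form
\[
\beta\coloneqq\bigl(w_0^{-\kappa}P(u)^t\bigr)^\epsilon\,\eta(u),
\]
where $\eta$ is as in Lemma \ref{lem:forms}. By \eqref{eq:cover}, the divisor of the first factor on $U$ is
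\[
\epsilon\Bigl(t-\frac{\kappa e}{r}\Bigr)\psi^*\Div_W(P)=-\gamma\,\psi^*\Div_W(P).
\]
Hence $\beta$ is a section of
\[
\Omega^\bullet_U(\log G^0)\Bigl(-\psi^*\sum_\Lambda\bigl(o_{\codim\Lambda}-\gamma[\codim\Lambda]\bigr)T_\Lambda\Bigr).
\]
By \eqref{eq:gamma} and Lemma \ref{lem:forms} (3), the coefficient in the sum is positive for $\Lambda\neq0$ and negative for $\Lambda=0$. In particular, $\beta$ is a logarithmic form on $U\setminus Z$.

On the other hand, let $\Theta\subset Z$ be a prime divisor dominating $T_0$. The extension $k(U)/k(W)$ is a Kummer extension of degree dividing $r$, hence tamely ramified. So $\psi^*\Omega^1_W(\log T)=\Omega^1_U(\log G^0)$ at the generic point of $\Theta$. By Lemma \ref{lem:forms} (2), the pole of $\beta$ along $\Theta$ is worse than logarithmic.

For a locally free sheaf $\sE$ on $D'_0$, we have an exact sequence
\[
H^0(U,\sE)\to H^0(U\setminus Z,\sE)\to H^1_Z(\sE),
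\]
and $H^1_Z(\sE)\to H^1_{G^0}(\sE)$ is injective because $\sE$ is torsion-free. If $b=1$, it follows that $\beta$ defines a class
\[
\overline\beta\in H^b_Z(\Omega^a_{D'_0}(\log G^0))
\]
whose image in $H^b_{G^0}(\Omega^a_{D'_0}(\log G^0))$ is non-zero.

Suppose that $b=2$. Then $\epsilon=p$, so $\beta$ is the differential of a rational function. Hence it is closed and is killed by the Cartier operator. By the logarithmic Cartier isomorphism \cite[Theorem 7.2]{Kat70}, it is a section over $U\setminus Z$ of the locally free sheaf $B^1$ in the exact sequence
\[
0\to\sO_{D'_0}\to F_*\sO_{D'_0}\xrightarrow{d}B^1\to0.
\]
Thus $\beta$ defines a class in $H^1_Z(B^1)$ with non-zero image in $H^1_{G^0}(B^1)$. Let $\overline\beta\in H^2_Z(\sO_{D'_0})$ be its image under the connecting map. By \eqref{eq:H1}, the image of $\overline\beta$ in $H^2_{G^0}(\sO_{D'_0})$ is again non-zero.

Since $\zeta^*w_0=\zeta w_0$ and $\zeta^*u_\nu=\zeta^{-1}u_\nu$, we have $\zeta^*\beta=\zeta^{-\epsilon\chi}\beta$. Scalars act on $B^1$ through their $p$-th powers, so in both cases $\zeta^*\overline\beta=\zeta^{-\chi}\overline\beta$. By \eqref{eq:duality} and since $p\nmid M$, there is a class $\alpha_0$ with $\zeta^*\alpha_0=\zeta^\chi\alpha_0$ that pairs non-trivially with $\overline\beta$. The cup product $\alpha_0\cup\overline\beta\in H^m_Z(\omega_{D'_0})$ depends only on the restriction of $\alpha_0$ to the neighborhood $U_0$ of $Z$. Therefore $\alpha_0|_{U_0}\neq0$.
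\end{proof}

\subsection{Adding a Fermat polynomial}

\begin{prop}\label{prop:general case}
We have $H^{m-b}(D'_\rho,\Omega^{n-a}_{D'_\rho,G})\neq0$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:base case}, we may assume that $\rho\geq1$. Put
\[
\Phi\coloneqq\{v_0^M+\dots+v_\rho^M=1\}\subset\A^{\rho+1},
\]
and let $\overline\Phi\subset\PP^{\rho+1}$ be its closure, which is smooth. By \eqref{eq:e}, we have $0\leq\chi-\rho-1\leq M-\rho-2$. Thus, by adjunction,
\[
\tau\coloneqq v_0^{\chi-\rho-1}\sum_{\nu=0}^\rho(-1)^\nu v_\nu\,dv_0\wedge\dots\wedge\widehat{dv_\nu}\wedge\dots\wedge dv_\rho
\]
is a non-zero global section of $\omega_{\overline\Phi}$. We put
\[
\sF\coloneqq\Omega^{m-a}_{D'_0,G^0}\boxtimes\omega_{\overline\Phi},\qquad\alpha\coloneqq\alpha_0\boxtimes\tau\in H^{m-b}(D'_0\times\overline\Phi,\sF).
\]
The class $\alpha$ is invariant under the action $(w_0,v)\mapsto(\zeta w_0,\zeta^{-1}v)$ of $\mu_M$. We will push it forward along
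\begin{equation}\label{eq:SK}
D_0\times\Phi\to D_\rho,\qquad(z,w_0,v)\mapsto(z,w_0v).
\end{equation}

Let $U_\rho\subset D'_\rho$ be the preimage of $\{\sum_\nu w_\nu^M\neq0\}\subset\PP^n$. We claim that \eqref{eq:SK} induces an \'etale $\mu_M$-torsor
\begin{equation}\label{eq:torsor}
U_0\times\Phi\to U_\rho.
\end{equation}
Indeed, after the first blow-up, the map of ambient spaces sends $(u,w_0,v)$ to the point $w_0\cdot(u,v)$ of the line $[u:v]\in\PP^n$. This is a $\mu_M$-torsor over the preimage of $\{\sum_\nu w_\nu^M\neq0\}$. It pulls $g_\rho$ back to $g_0$, and it pulls each center for $g_\rho$ back to the product of $\Phi$ with the corresponding center for $g_0$. Since blow-ups commute with \'etale base change, the claim follows.

Let $\Xi$ be the normalization of the closure of the graph of the rational map $D'_0\times\overline\Phi\dashrightarrow D'_\rho$, with projections $p_1$ and $p_2$. The graph lies in the fiber product over the affine space $\A^m$ with coordinates $z$, and $D'_0\times\overline\Phi$ is proper over $\A^m$. Hence $p_2\colon\Xi\to D'_\rho$ is proper and generically finite. Over $U_\rho$, it coincides with \eqref{eq:torsor}.

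Put $\sE\coloneqq\Omega^a_{D'_\rho}(\log G)$. We check that the wedge product defines a map
\begin{equation}\label{eq:wedge}
p_1^*\sF\otimes p_2^*\sE\to\omega_\Xi.
\end{equation}
As $\omega_\Xi$ is reflexive, it is enough to do so at the generic point of a prime divisor $\Theta\subset\Xi$. If $p_2(\Theta)\not\subset G$, both factors are regular forms there. If $p_2(\Theta)\subset G$, then $z_1,\dots,z_m$ vanish on $\Theta$. The only point of $D_0$ with $z=0$ is the origin, so $p_1(\Theta)\subset G^0\times\overline\Phi$. Hence the first factor lies in $\Omega^{n-a}_\Xi(\log\Theta)(-\Theta)$ and the second lies in $\Omega^a_\Xi(\log\Theta)$, and their product is regular.

Combining \eqref{eq:wedge} with the trace map $R(p_2)_*\omega_\Xi\to\omega_{D'_\rho}$, we obtain
\[
H^{m-b}(D'_0\times\overline\Phi,\sF)\to H^{m-b}(\Xi,\omega_\Xi\otimes p_2^*\sE^\vee)\to H^{m-b}(D'_\rho,\omega_{D'_\rho}\otimes\sE^\vee).
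\]
The last sheaf is $\Omega^{n-a}_{D'_\rho,G}$. Let $\alpha'$ be the image of $\alpha$. Over $U_\rho$, our map is the usual trace of the torsor \eqref{eq:torsor}. Therefore the pullback of $\alpha'$ to $U_0\times\Phi$ is
\[
\sum_{\zeta\in\mu_M}\zeta^*\alpha|_{U_0\times\Phi}=M\cdot\alpha_0|_{U_0}\boxtimes\tau|_\Phi.
\]
On $U_0\times\Phi$, the sheaf $\sF$ is a direct summand of the pullback of $\Omega^{n-a}_{D'_\rho,G}$. So this class is non-zero by Proposition \ref{prop:base case} and the K\"unneth formula. Thus $\alpha'\neq0$.
\end{proof}

\subsection{Proof of Theorems \ref{Introthm:main} and \ref{Introthm:hypersurfaces}}

\begin{proof}[Proof of Theorem \ref{Introthm:hypersurfaces}]
Put $a\coloneqq n-i$, so that $0\leq a<j$. Let $b\coloneqq1$ if $a>0$, and $b\coloneqq2$ if $a=0$. Put $m\coloneqq j+b$ and $\rho\coloneqq n-m$.

If $a>0$, then $m\geq a+2\geq3$, and $\rho\geq0$ because $j\leq n-1$. If $a=0$, then $m\geq3$, and $\rho\geq0$ because $(i,j)\neq(n,n-1)$. Thus \eqref{eq:ab} holds and Convention \ref{conv} applies. Since $n-a=i$ and $m-b=j$, the polynomial $g_\rho$ has the required properties by Propositions \ref{prop:admissible} and \ref{prop:general case}.
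\end{proof}

\begin{proof}[Proof of Theorem \ref{Introthm:main}]
Put $n\coloneqq d-2\geq3$. The pair $(i-1,j-1)$ satisfies the assumptions of Theorem \ref{Introthm:hypersurfaces}, and $j-1\geq1$. Hence there is a polynomial $g$ in $n+1$ variables with an admissible resolution such that $H^{j-1}(D',\Omega^{i-1}_{D',G})\neq0$.

By Theorem \ref{Introthm:suspension}, the $d$-dimensional hypersurface $X=\{xy=g\}$ is an isolated, strongly $F$-regular, terminal singularity, and it has a log resolution $f\colon Y\to X$ with $H^j(Y,\Omega^i_{Y,E})\neq0$. Since $X$ is affine, this means that $R^jf_*\Omega^i_Y(\log E)(-E)\neq0$.
\end{proof}

\end{document}
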